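# A short proof of the Nikolov–Shadrin bounds for the $L_2$ Markov constant with the Gegenbauer weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov and Shadrin proved explicit two-sided bounds for the best constant in the $L_2$ Markov inequality with the Gegenbauer weight. We give a short proof of stronger bounds. One telescoping sum gives the lower bound and one of the upper bounds. The rearrangement inequality and a geometric series give the other upper bound.

## 1. Introduction

For $\lambda>-\frac12$ put

$$
\langle f,g\rangle=\int_{-1}^1 f(x)g(x)(1-x^2)^{\lambda-1/2}\,dx,\qquad \|f\|^2=\langle f,f\rangle .
$$

Let $c_n=c_n(\lambda)$ be the least constant such that $\|p'\|\le c_n\|p\|$ for all polynomials $p$ of degree at most $n$.

### Known results

The limit of $c_n/n^2$ is known in terms of a zero of a Bessel function; see Böttcher and Dörfler [3]. Aleksov, Nikolov and Shadrin [2] proved the bound $c_n<(n+1)(n+2\lambda+1)/(2\sqrt{2\lambda+1})$ for all $n$ and $\lambda$. Nikolov and Shadrin then obtained the following theorem.

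**Theorem A** ([5, Theorem 1.1]). *Let $n\ge3$, $\lambda'=\min\{0,\lambda\}$ and $\lambda''=\max\{0,\lambda\}$. Then*

$$
\frac{n^2(n+\lambda)^2}{4(\lambda+1)(\lambda+2)}<c_n^2<\frac{n(n+2\lambda+2)^3}{(\lambda+2)(\lambda+3)},\qquad \lambda\ge2, \tag{1}
$$

$$
\frac{(n+\lambda)^2(n+2\lambda')^2}{(2\lambda+1)(2\lambda+5)}<c_n^2<\frac{(n+\lambda+\lambda''+2)^4}{2(2\lambda+1)\sqrt{2\lambda+5}},\qquad \lambda>-\tfrac12. \tag{2}
$$

Their proof takes from [2] a matrix whose largest eigenvalue is $c_n^2$, formulas for its trace, and a theorem on the parity of the extremal polynomial. It compares ratios of Gamma functions with powers by differentiating twice in $\lambda$. It then estimates the row-sum and Frobenius norms of the matrix by means of convexity and integral lemmas, treating several ranges of $\lambda$ separately.

Aleksov and Nikolov [1] later sharpened (2) to

$$
\frac{(n+1)(n+\lambda+\frac12)^2(n+2\lambda)}{(2\lambda+1)(2\lambda+5)}\le c_n^2\le\frac{(n+\frac54\lambda+\frac98)^4}{2(2\lambda+1)\sqrt{2\lambda+5}},\qquad n\ge3 . \tag{3}
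$$

They compute two coefficients of a characteristic polynomial with the help of computer algebra, and estimate them separately for even and odd $n$. Their result does not give the upper bound in (1) for large $\lambda$.

### What is new

We prove all of Theorem A through the following stronger statement.

**Theorem 1.** *For all $n\ge1$ and $\lambda>-\frac12$,*

$$
c_n^2\ \ge\ R_n:=\frac{(n+2\lambda+1)(n+2\lambda+2)}{(2\lambda+1)(2\lambda+5)}\left(n(n+2\lambda+2)-\frac4{2\lambda+3}\right), \tag{a}
$$

$$
c_n^2\ <\ \frac{\left(n+\frac{9\lambda+12}{7}\right)^4}{2(2\lambda+1)\sqrt{2\lambda+5}}, \tag{b}
$$

$$
c_n^2\ <\ \frac{n(n+\lambda)(n+\lambda+\frac52)(n+2\lambda+6)}{(\lambda+\frac12)(\lambda+\frac{13}2)}. \tag{c}
$$

We use the Gram matrix of [2], which we derive again below. The idea of using a Frobenius norm and a row-sum norm for the two upper bounds comes from [5]. Two observations replace the technical work of [1] and [5].

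1. The sum of the squared entries of a column, down to the diagonal, telescopes. The last column alone gives (a), and adding the columns gives (b). No trace formula or lower estimate for the Frobenius norm is needed.
2. After a diagonal similarity, the rearrangement inequality bounds every row sum by the same geometric series. Its sum gives (c).

The estimates treat both parities and all $\lambda>-\frac12$ at once. They use no Gamma-function inequalities, integral estimates or computer algebra.

The only facts we quote about special functions are two textbook formulas for the Gegenbauer polynomials $C_k=C_k^{(\lambda)}$, $\lambda\ne0$ [6, (4.7.15) and (4.7.29)]:

$$
\langle C_j,C_k\rangle=\gamma\,\frac{\Gamma(k+2\lambda)}{k!\,(k+\lambda)}\,\delta_{jk},
\qquad
C_k'-C_{k-2}'=2(k+\lambda-1)C_{k-1}\quad(k\ge1). \tag{4}
$$

Here $\gamma=2^{1-2\lambda}\pi/\Gamma(\lambda)^2$ and $C_{-1}=0$.

## 2. The Gram matrix and a telescoping sum

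Let $p_k$ be the orthonormal polynomials with positive leading coefficients, and put $G_{jk}=\langle p_j',p_k'\rangle$. Expanding $p$ in this basis shows that $c_n^2$ is the largest eigenvalue of the positive semidefinite matrix $(G_{jk})_{1\le j,k\le n}$.

For $k\ge1$ let $I_k$ be the set of positive integers among $k,k-2,k-4,\dots$, and put

$$
d_k=\frac{2k(k+\lambda)(k+2\lambda)}{2\lambda+1},\qquad t_k=\frac{\Gamma(k+2\lambda+1)}{(k-1)!}.
$$

These numbers are positive. We also put $t_0=t_{-1}=0$. Note that

$$
\frac{t_{k-2}}{t_k}=\frac{(k-1)(k-2)}{(k+2\lambda)(k+2\lambda-1)}\qquad(k\ge3). \tag{5}
$$

**Lemma 2** (cf. [2]). *If $j$ and $k$ have opposite parity, then $G_{jk}=0$. If $j\in I_k$, then*

$$
G_{jk}=\sqrt{d_jd_k\,t_j/t_k}.
$$

*Proof.* The moments of the weight are continuous in $\lambda$, and hence so are $p_k$ and $G_{jk}$. We may therefore assume $\lambda\ne0$. For $k\ge1$,

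$$
\begin{aligned}
t_k-t_{k-2}&=\frac{\Gamma(k+2\lambda-1)}{(k-1)!}\,\big[(k+2\lambda)(k+2\lambda-1)-(k-1)(k-2)\big]\\
&=\frac{\Gamma(k+2\lambda-1)}{(k-1)!}\cdot2(2\lambda+1)(k+\lambda-1).
\end{aligned}
$$

Put $\kappa=2\gamma/(2\lambda+1)$. By (4), the increments $C_k'-C_{k-2}'$ are mutually orthogonal and have squared norms $\kappa(t_k-t_{k-2})$. The polynomial $C_k'$ is the sum of the increments indexed by $I_k$. Hence $\langle C_j',C_k'\rangle$ is $0$ for opposite parities and is $\kappa t_j$ for $j\in I_k$.

Finally, for $k\ge1$ we have $p_k=\operatorname{sgn}(\lambda)\,C_k/\|C_k\|$, and $\|C_k\|^2=\kappa t_k/d_k$ by (4). Dividing by the norms gives the formula. ∎

**Lemma 3.** *For every $k\ge1$, with $R_k$ as in* (a),

$$
\sum_{j\in I_k}G_{jk}^2=d_kR_k .
$$

*Proof.* By Lemma 2, we must show that $\sum_{j\in I_k}d_jt_j=t_kR_k$. Put

$$
B(x)=x^2+2x-\lambda^2-2\lambda-\frac4{2\lambda+3},\qquad \Phi(x)=(x+\lambda+1)(x+\lambda+2)B(x),
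$$

so that $\Phi(k+\lambda)=(2\lambda+1)(2\lambda+5)R_k$. In the quartic $\Phi$, the coefficient of $x^3$ is $2\lambda+5$, and the coefficient of $x$ is

$$
2(\lambda+1)(\lambda+2)-(2\lambda+3)(\lambda^2+2\lambda)-4=-(2\lambda+5)\lambda^2 .
$$

So at $x=j+\lambda$ we have

$$
\Phi(x)-\Phi(-x)=2(2\lambda+5)\,x(x^2-\lambda^2)=(2\lambda+1)(2\lambda+5)\,d_j .
$$

Since $B(-x)=B(x-2)$, we also have

$$
\Phi(-x)=(j-1)(j-2)B(x-2),\qquad \Phi(x-2)=(j+2\lambda-1)(j+2\lambda)B(x-2).
$$

Thus $t_j\Phi(-x)=t_{j-2}\Phi(x-2)$: this is (5) for $j\ge3$, and both sides vanish for $j=1,2$. Consequently

$$
(2\lambda+1)(2\lambda+5)\,d_jt_j=t_j\Phi(j+\lambda)-t_{j-2}\Phi(j-2+\lambda).
$$

Summing over $j\in I_k$ proves the lemma. ∎

## 3. Proof of Theorem 1

Let $\mu_n$ be the largest eigenvalue of the block $G=(G_{jk})_{j,k\in I_n}$, and put $\mu_0=0$. By Lemma 2,

$$
c_n^2=\max\{\mu_n,\mu_{n-1}\}.
$$

The right-hand sides of (b) and (c) increase with $n$. It therefore suffices to prove (a), (b) and (c) with $\mu_n$ in place of $c_n^2$.

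### Proof of (a)

Since $G$ is positive semidefinite, $v^{\mathsf T}G^2v\le\mu_n\,v^{\mathsf T}Gv$ for every vector $v$. Take $v$ to be the coordinate vector with index $n$. By Lemmas 3 and 2, the inequality reads $d_nR_n\le\mu_nd_n$. ∎

### Proof of (b)

An eigenvalue is at most the Frobenius norm. Counting the diagonal twice and using Lemma 3, we get

$$
\mu_n^2\le\sum_{j,k\in I_n}G_{jk}^2<2\sum_{k\in I_n}d_kR_k .
$$

Drop the term $-4/(2\lambda+3)$ from $R_k$ and apply the arithmetic–geometric mean inequality to the seven positive factors in the numerator. With $s=(9\lambda+5)/7>0$, this gives

$$
d_kR_k<\frac{2\,k^2(k+\lambda)(k+2\lambda)(k+2\lambda+1)(k+2\lambda+2)^2}{(2\lambda+1)^2(2\lambda+5)}
\le\frac{2\,(k+s)^7}{(2\lambda+1)^2(2\lambda+5)} .
$$

By the binomial theorem, $16u^7\le(u+1)^8-(u-1)^8$ for $u\ge0$. Telescoping gives $16\sum_{k\in I_n}(k+s)^7\le(n+s+1)^8$. Hence

$$
\mu_n^2<\frac{(n+s+1)^8}{4(2\lambda+1)^2(2\lambda+5)},
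$$

and taking square roots gives (b). ∎

### Proof of (c)

Put

$$
N=n+2\lambda,\qquad \rho=\frac{n-1}{N}\in[0,1),\qquad \delta=\frac{N}{N+6}\in(0,1).
$$

Let $3\le k\le n$. The function $u/(u+2\lambda+1)$ increases for $u\ge0$, so (5) gives $t_{k-2}/t_k\le\rho^2$. Also,

$$
\frac{d_k}{d_{k-2}}=\Big(1+\frac2{k-2}\Big)\Big(1+\frac2{k+\lambda-2}\Big)\Big(1+\frac2{k+2\lambda-2}\Big)\ge\Big(1+\frac2N\Big)^3\ge\frac1\delta .
$$

The matrix $G$ is similar to the matrix $H$ with positive entries

$$
H_{kj}=G_{kj}\sqrt{d_j/d_k}=d_j\sqrt{t_{\min(j,k)}/t_{\max(j,k)}}\qquad(j,k\in I_n).
$$

So $\mu_n$ is at most the largest row sum of $H$. The two ratio bounds give

$$
H_{n-2l,\;n-2i}\le d_n\,\delta^{\,i}\rho^{|i-l|}\qquad(0\le i,l<n/2),
$$

where $\rho^0=1$.

Fix $l$. As $i$ varies, $|i-l|$ takes the value $0$ once and each positive value at most twice. So the numbers $\rho^{|i-l|}$, sorted in decreasing order, are bounded term by term by $1,\rho,\rho,\rho^2,\rho^2,\dots$. The numbers $\delta^i$ are already decreasing. The rearrangement inequality [4, Theorem 368] says that a sum $\sum a_ib_i$ is largest when the two sequences are ordered in the same way. Therefore

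$$
\frac{\mu_n}{d_n}\le1+\delta\rho+\delta^2\rho+\delta^3\rho^2+\delta^4\rho^2+\cdots=\frac{1+\delta\rho}{1-\delta^2\rho}.
$$

Now

$$
1+\delta\rho=\frac{2n+2\lambda+5}{N+6},\qquad
1-\delta^2\rho=\frac{(2\lambda+13)N+36}{(N+6)^2}>\frac{(2\lambda+13)N}{(N+6)^2}.
$$

Since $d_n=2n(n+\lambda)N/(2\lambda+1)$, we obtain

$$
\mu_n<\frac{2n(n+\lambda)(2n+2\lambda+5)(N+6)}{(2\lambda+1)(2\lambda+13)},
$$

which is (c). ∎

## 4. Proof of Theorem A

**The lower bounds.** Since $4/(2\lambda+3)<2\le2n$, inequality (a) gives

$$
c_n^2>\frac{n(n+2\lambda)(n+2\lambda+1)(n+2\lambda+2)}{(2\lambda+1)(2\lambda+5)}. \tag{6}
$$

The first two factors of the numerator are at least $n+2\lambda'>0$, and the last two exceed $n+\lambda>0$. This proves the lower bound in (2). The lower bound in (1) follows from it, because $(2\lambda+1)(2\lambda+5)<4(\lambda+1)(\lambda+2)$.

**The upper bound in (2).** This follows from (b), because

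$$
\frac{9\lambda+12}7=\lambda+\frac27\lambda+\frac{12}7<\lambda+\lambda''+2 .
$$

**The upper bound in (1).** Apply the arithmetic–geometric mean inequality to the last three factors of the numerator in (c):

$$
c_n^2<\frac{n\left(n+\frac{8\lambda+17}{6}\right)^3}{(\lambda+\frac12)(\lambda+\frac{13}2)}. \tag{7}
$$

For $\lambda\ge2$ we have

$$
\frac{8\lambda+17}6<2\lambda+2,\qquad
\Big(\lambda+\frac12\Big)\Big(\lambda+\frac{13}2\Big)-(\lambda+2)(\lambda+3)=2\lambda-\frac{11}4>0 .
$$

This completes the proof of Theorem A. ∎

## 5. Remarks

**The order in both parameters.** For $\lambda\ge7$ we have $(2\lambda+1)(2\lambda+5)<6\lambda^2$ and $(8\lambda+17)/6<2\lambda$. So (6) and (7) give

$$
\frac{n(n+2\lambda)^3}{6\lambda^2}<c_n^2<\frac{n(n+2\lambda)^3}{\lambda^2}.
$$

This is the second theorem of Nikolov and Shadrin [5, Theorem 1.4], with $\frac16$ in place of $\frac1{16}$.

**Large $\lambda$.** For fixed $n$ and $\lambda\to\infty$, the right-hand sides of (a) and (c) are both asymptotic to $2\lambda n$. Both bounds are therefore asymptotically exact in this limit. The estimates in [5, Corollary 1.5] leave a factor of $3$ between the lower and upper bounds for $c_n^2$.

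**Comparison with (3).** Inequality (6) implies the lower bound in (3), since $n+2\lambda+1>n+\lambda+\frac12$ and

$$
n(n+2\lambda+2)-(n+1)\big(n+\lambda+\tfrac12\big)=\big(\lambda+\tfrac12\big)(n-1)\ge0 .
$$

The upper bound in (3) has the same leading constant as (b) and a smaller shift of $n$. We do not recover that refinement.
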